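# An elementary proof of the basic theorems on graded principal bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Stavracou's theorems on graded principal bundles: the vertical derivations are freely generated by those induced by the structure group, a bundle is trivial exactly when it has a graded section, and a graded connection is involutive exactly when its curvature vanishes. Neither local triviality nor the existence of a quotient graded manifold is assumed. Both are obtained by choosing a complement in an ordinary vector bundle.

## 1. Introduction

The graded manifolds of Kostant, Berezin and Leites, [9], [11], are manifolds whose function algebras are enlarged by anticommuting variables. Principal bundles in this category go back to Almorox, [2]. Stavracou, [15], built on them a theory of connections whose main results are the following.

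- **(A)** The sheaf of vertical derivations is the distribution induced by the action ([15], Theorem 6.1).
- **(B)** The bundle is trivial if and only if it has a global graded section ([15], 6.6).
- **(C)** Connections correspond to connection forms, and a connection is involutive if and only if its curvature is zero ([15], 8.2 and 9.5).

In their strongest form ([15], Theorem 6.7), these statements concern any free action whose quotient is a graded manifold onto which the projection is a submersion. We prove them in this generality, together with the structure equation and the Bianchi identity. No result of [15] is used.

The difficulty lies in passing from a free action to a local product, for one must show that there are enough invariant odd functions. In [15] this enters as a dimension formula, taken from Almorox's graded version of Godement's quotient theorem. It is then combined with the graded inverse function theorem and with computations in finite dual coalgebras. Alldridge and Hilgert, [1], also construct quotients through Almorox's theorem, while [4] and [6] put local triviality into the definition. The closest work in method is that of Keßler, Sheshmani and Yau, [7], §2.5, who construct quotients by free proper actions explicitly and prove a slice theorem for Riemannian supermanifolds. The recent preprints [12], [13] approach principal bundles and free actions through associated graded objects.

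Slices are a classical device, [14]. The observation used here is that a graded slice can simply be written down. Along an *ordinary* section, take a complement to the odd orbit directions in the odd tangent bundle. This vector bundle is the slice, and it is also the quotient. Checking this requires only that the odd functions generate a nilpotent ideal.

Sections 2 and 3 fix the language, and section 4 constructs the slice. We deduce (A) and (B) in section 5, and (C) in sections 6 and 7.

**Notational conventions.** Manifolds are Hausdorff and second countable. A graded manifold is written $\mathbf M=(M,\mathcal O)$, and $\tilde\sigma$ is the smooth map underlying a morphism $\sigma$. The parity of $v$ is $|v|$. Tensor products obey the sign rule and, for function algebras, are completed. A formula such as $(x,g)\mapsto(x,h(x)g)$ denotes the corresponding composite of morphisms; its variables may be read as morphisms from an arbitrary graded manifold.

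## 2. Graded manifolds

Let $N\to M$ be a vector bundle. We write $\Pi N$ for the graded manifold over $M$ whose functions are the sections of $\Lambda N^*$. By definition, every graded manifold is locally of this form. The even tangent vectors of $\Pi N$ form $TM$, and the odd ones form $N$. A vector bundle map $N'\to N$, covering any smooth map of the bases, induces a morphism $\Pi N'\to\Pi N$ which acts on odd tangent vectors as the given map.

The value of a derivation $\xi$ at $y\in M$ is the tangent vector $\xi_y=\delta_y\circ\xi$, where $\delta_y$ is evaluation at $y$. The following lemma is standard; we include its proof.

**2.1 Lemma.**

1. *A morphism $\alpha$ is an isomorphism if $\tilde\alpha$ is a diffeomorphism and all tangent maps of $\alpha$ are bijective on odd vectors.*
2. *Homogeneous derivations whose values form a basis of every tangent space form a basis of the sheaf of derivations.*

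*Proof.* Let $\mathcal J$ be the ideal generated by the odd functions. It is nilpotent. The local model shows that $\mathcal O/\mathcal J=C^\infty$, that $\mathcal J/\mathcal J^2$ is the sheaf of sections of the dual of the odd tangent bundle, and that $\mathcal J^k/\mathcal J^{k+1}=\Lambda^k(\mathcal J/\mathcal J^2)$.

(1) The map $\alpha^*$ respects the finite filtrations by powers of $\mathcal J$. On the successive quotients it induces $\tilde\alpha^*$ and the exterior powers of the transposed odd tangent map. These are bijective, hence so is $\alpha^*$.

(2) In a chart, the matrix expressing the given derivations through the coordinate derivations is invertible modulo $\mathcal J$. Since $\mathcal J$ is nilpotent, it is invertible. ∎

## 3. Actions of graded Lie groups

A graded Lie group $\mathbf G=(G,\mathcal A)$ is a group in the category of graded manifolds; dually, $\mathcal A(G)$ is a Hopf algebra with coproduct $\Delta$. Its Lie superalgebra is $\mathfrak g=T_e\mathbf G$, and we fix a homogeneous basis $\{e_i\}$. With the convolution $u\odot v=(u\otimes v)\Delta$, the bracket of $\mathfrak g$ is the graded commutator, and $\mathrm{Ad}_g\,a=\delta_g\odot a\odot\delta_{g^{-1}}$ for $g\in G$.

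Let $\Phi\colon\mathbf Y\times\mathbf G\to\mathbf Y$ be a right action on $\mathbf Y=(Y,\mathcal B)$. For $u$ in the finite dual of $\mathcal A(G)$, put $u^\#=(id\otimes u)\Phi^*$. Thus $\delta_g^\#=\Phi_g^*$, where $\Phi_g$ is the automorphism defined by $g\in G$. For $a\in\mathfrak g$, the Leibniz rule for $a$ and the identity $\delta_e^\#=id$ show that $a^\#$ is a derivation. It is called the *induced derivation*. Its value $a^\#_y$ is the image of $a$ under the tangent map of the orbit morphism $\Phi_y\colon\mathbf G\to\mathbf Y$.

Associativity of the action gives
$$u^\#v^\#=(id\otimes u\otimes v)(\Phi^*\otimes id)\Phi^*=(id\otimes u\otimes v)(id\otimes\Delta)\Phi^*=(u\odot v)^\#,$$
and in particular
$$[a^\#,b^\#]=[a,b]^\#,\qquad \Phi_g^*\,a^\#\,(\Phi_g^*)^{-1}=(\mathrm{Ad}_g\,a)^\#.\tag{3.1}$$

## 4. Graded principal bundles

**4.1 Definition.** *We call the action $\Phi$ principal if:*

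1. *$G$ acts freely on $Y$, and $X=Y/G$ has a manifold structure for which the projection $\tilde\pi\colon Y\to X$ is a submersion;*
2. *the map $a\mapsto a^\#_y$ is injective on $\mathfrak g$ for every $y\in Y$.*

For $U\subset X$ open, let $\mathbf Y_U$ be the part of $\mathbf Y$ over $\tilde\pi^{-1}(U)$, and put
$$\mathcal C(U)=\{f\in\mathcal B(\tilde\pi^{-1}(U)) : \Phi^*f=f\otimes1\}.$$
We obtain a ringed space $\mathbf X=(X,\mathcal C)$ and a projection $\pi\colon\mathbf Y\to\mathbf X$. A *trivialization* over $U$ is an equivariant isomorphism $\alpha\colon\mathbf X|_U\times\mathbf G\to\mathbf Y_U$ with $\pi\alpha=\mathrm{pr}_1$.

Every bundle in the sense of [15], Definition 5.1 or Theorem 6.7, satisfies Definition 4.1. Indeed, freeness there means that each $\Phi_{y*}$ is injective on the finite dual of $\mathcal A(G)$, which contains $\mathfrak g$ and all the $\delta_g$. Moreover, a graded submersion has an ordinary submersion as its underlying map. From now on the action is principal.

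**4.2 Theorem.** *$\mathbf X$ is a graded manifold, and every point of $X$ has a neighborhood over which there is a trivialization.*

*Proof.* Since $\tilde\pi$ is a submersion, it has a smooth section $s_0\colon U\to Y$ near the given point. For $U$ small enough, $s_0(U)$ lies in an open set $W$ with $\mathbf Y|_W=\Pi N$.

• *Step 1: the slice.* By 4.1(2), the vectors $a^\#_{s_0(x)}$ with $a\in\mathfrak g_1$ form a subbundle $U\times\mathfrak g_1$ of $s_0^*N$. Choose a complement:
$$s_0^*N=K\oplus(U\times\mathfrak g_1).\tag{4.1}$$
The bundle map $K\to N$ gives a morphism $\sigma\colon\Pi K\to\mathbf Y$ with $\tilde\sigma=s_0$. Define
$$\alpha\colon\Pi K\times\mathbf G\to\mathbf Y_U,\qquad \alpha(z,g)=\sigma(z)g.$$
This morphism is equivariant, and its tangent map at $(x,e)$ is $(v,a)\mapsto\sigma_*v+a^\#_{s_0(x)}$.

• *Step 2: $\alpha$ is an isomorphism.* The tangent map at $(x,e)$ is bijective on odd vectors, by (4.1). It is injective on even vectors: if $s_{0*}v+a^\#_{s_0(x)}=0$, then applying $\tilde\pi_*$ gives $v=0$, and 4.1(2) gives $a=0$. Translation by $g\in G$ carries both properties to $(x,g)$.

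By 4.1(1), the map $\tilde\alpha\colon U\times G\to\tilde\pi^{-1}(U)$ is bijective. A bijective immersion of ordinary manifolds is a diffeomorphism ([10], Theorem 4.14). Hence Lemma 2.1(1) applies.

• *Step 3: the invariants.* Over any open subset of $U$, a function $f$ on $\Pi K\times\mathbf G$ is invariant when $f(z,gh)=f(z,g)$ as functions on $\Pi K\times\mathbf G\times\mathbf G$. Restricting to $g=e$ gives $f(z,h)=f(z,e)$. So the invariants are exactly the pull-backs of functions on $\Pi K$. Thus $\alpha^*$ identifies $\mathbf X|_U$ with $\Pi K$, and $\pi\alpha$ with $\mathrm{pr}_1$. ∎

## 5. Vertical derivations and sections

Let $\mathcal V\subset\mathrm{Der}\,\mathcal B$ be the sheaf of *vertical* derivations, those which annihilate all germs of functions $\pi^*f$. Since $a(1)=0$ for $a\in\mathfrak g$, induced derivations are vertical. We therefore have an even $\mathcal B$-linear map
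$$\kappa\colon\mathcal B\otimes\mathfrak g\to\mathcal V,\qquad \kappa(f\otimes a)=fa^\#.$$

**5.1 Theorem.** *The map $\kappa$ is an isomorphism. Thus, over every open subset of $Y$, the $e_i^\#$ are a basis of the vertical derivations.*

*Proof.* The claim is local, so assume that $\mathbf Y=\mathbf X\times\mathbf G$ and that $\mathbf X$ has graded coordinates $z^j$. Put $\partial_j=\partial/\partial z^j$. At each point the values of the $e_i^\#$ are independent and annihilate the $z^k$, whereas $\partial_jz^k=\delta_j^k$. So the values of the $\partial_j$ and $e_i^\#$ are independent, and their number is the dimension of the tangent space.

By Lemma 2.1(2), every derivation is uniquely of the form
$$\xi=\sum_jh^j\partial_j+\sum_if^ie_i^\#.$$
Here $h^j=\xi z^j$, which is zero when $\xi$ is vertical. ∎

A *graded section* over $U$ is a morphism $s\colon\mathbf X|_U\to\mathbf Y_U$ with $\pi s=id$.

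**5.2 Theorem.** *The formula $\alpha_s(x,g)=s(x)g$ gives a bijection from graded sections over $U$ to trivializations over $U$. In particular, $\mathbf Y$ is globally trivial if and only if it has a global graded section.*

*Proof.* The morphism $\alpha_s$ is equivariant and satisfies $\pi\alpha_s=\mathrm{pr}_1$. Its invertibility may be checked locally on $X$, where $\mathbf Y=\mathbf X\times\mathbf G$ and $s(x)=(x,h(x))$. There $\alpha_s(x,g)=(x,h(x)g)$, with inverse $(x,g)\mapsto(x,h(x)^{-1}g)$.

Conversely, an equivariant $\alpha$ satisfies $\alpha(x,g)=\alpha(x,e)g$. So a trivialization equals $\alpha_s$ for the unique section $s(x)=\alpha(x,e)$. ∎

**5.3 Remark.** Batchelor's theorem, [3], says that every smooth graded manifold is globally of the form $\Pi N$. Granting it, we may take $W=Y$ in the proof of Theorem 4.2, and $U$ need not be shrunk. Hence $\mathbf Y$ is already trivial when the *ordinary* bundle $Y\to X$ has a section. We shall not use this.

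## 6. Graded connections

Over the open sets $\tilde\pi^{-1}(U)$, let $g\in G$ and $a\in\mathfrak g$ act on derivations by
$$g\cdot\xi=\Phi_g^*\,\xi\,(\Phi_g^*)^{-1},\qquad a\cdot\xi=[a^\#,\xi].$$

**6.1 Definition.** *A graded connection is a graded subsheaf of $\mathcal B$-modules $\mathcal H\subset\mathrm{Der}\,\mathcal B$ which is stable under these operators and satisfies $\mathrm{Der}\,\mathcal B=\mathcal H\oplus\mathcal V$.*

We write $\xi^H$ for the component of $\xi$ in $\mathcal H$. In the notation of section 5, the $\partial_j^H$ are a local basis of $\mathcal H$ with independent values. So $\mathcal H$ is automatically a regular distribution of dimension $\dim\mathbf X$.

Give $\mathcal B\otimes\mathfrak g$ the bracket
$$[f\otimes a,h\otimes b]=(-1)^{|a||h|}fh\otimes[a,b].$$
Abbreviate $1\otimes a$ to $a$, let derivations act on the first factor, and set
$$g\cdot u=(\Phi_g^*\otimes\mathrm{Ad}_g)u,\qquad a\cdot u=a^\#u+[a,u].$$
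By (3.1) and the Leibniz rule, $\kappa$ commutes with the operators $g\cdot$ and $a\cdot$.

A $\mathfrak g$-valued 1-form of total parity zero is an even, left $\mathcal B$-linear map $\omega\colon\mathrm{Der}\,\mathcal B\to\mathcal B\otimes\mathfrak g$. We write $\omega(\xi)$ for Kostant's $(\xi|\omega)$. We call $\omega$ a *connection form* if
$$\omega\kappa=id,\qquad \omega(g\cdot\xi)=g\cdot\omega(\xi),\qquad \omega([a^\#,\xi])=a^\#\omega(\xi)+[a,\omega(\xi)].\tag{6.1}$$
The last two conditions are the usual equations
$$\Phi_g^*\omega=(id\otimes\mathrm{Ad}_{g^{-1}})\,\omega,\qquad L_{a^\#}\omega=-(id\otimes\mathrm{ad}\,a)\,\omega,$$
evaluated on derivations.

**6.2 Proposition.** *The map $\omega\mapsto\ker\omega$ is a bijection from connection forms to graded connections.*

*Proof.* By Theorem 5.1, $\omega\mapsto\kappa\omega$ identifies the forms satisfying $\omega\kappa=id$ with the even $\mathcal B$-linear projections onto $\mathcal V$. These in turn correspond to their kernels, the graded complements of $\mathcal V$. The other two conditions in (6.1) say that the projection commutes with the operators $g\cdot$ and $a\cdot$. Its image is stable under them, so this happens exactly when its kernel is stable. ∎

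**6.3 Remark.** Connections exist. In a trivialization the $\partial_j$ are fixed by $G$ and commute with the $a^\#$, so they span a local connection. The resulting forms may be added with the coefficients of a graded partition of unity on $\mathbf X$. These coefficients are even and invariant, so (6.1) is preserved.

## 7. Graded curvature

Fix a connection $\mathcal H$ with form $\omega=\sum_i\omega^i\otimes e_i$. Its *curvature* is the 2-form $F(\xi,\eta)=d\omega(\xi^H,\eta^H)$. We also put
$$[\omega,\omega]=\sum_{i,j}(-1)^{|e_i||e_j|}\omega^i\omega^j\otimes[e_i,e_j].$$
For homogeneous $\xi,\eta$, the rules for evaluating differentials and products of 1-forms ([9], 4.3.10 and 4.1.9) give
$$d\omega(\xi,\eta)=\xi\,\omega(\eta)-(-1)^{|\xi||\eta|}\eta\,\omega(\xi)-\omega([\xi,\eta]),\tag{7.1}$$
$$[\omega,\omega](\xi,\eta)=[\omega(\xi),\omega(\eta)]-(-1)^{|\xi||\eta|}[\omega(\eta),\omega(\xi)]=2[\omega(\xi),\omega(\eta)].\tag{7.2}$$

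**7.1 Theorem.**

1. *$F(\xi,\eta)=-\omega([\xi^H,\eta^H])$. Hence $\mathcal H$ is involutive if and only if $F=0$.*
2. *$F=d\omega+\frac12[\omega,\omega]$ (structure equation).*
3. *$dF$ vanishes on triples of horizontal derivations (Bianchi identity).*

*Proof.* (1) Apply (7.1) to $\xi^H,\eta^H$, and use $\mathcal H=\ker\omega$.

(2) Put $R=d\omega+\frac12[\omega,\omega]$. Since $\omega(a^\#)=a$ is constant, (7.1), (7.2) and (6.1) give
$$R(a^\#,\eta)=a^\#\omega(\eta)-\omega([a^\#,\eta])+[a,\omega(\eta)]=0.$$
By Theorem 5.1, the 2-form $R$ therefore vanishes whenever one of its arguments is vertical. So $R(\xi,\eta)=R(\xi^H,\eta^H)$, and this equals $F(\xi,\eta)$ by (7.2).

(3) By (2), $dF=\frac12d[\omega,\omega]$. Every term of this form contains an undifferentiated factor $\omega^i$, which vanishes on $\mathcal H$. ∎

Statements (A), (B) and (C) are now Theorem 5.1, Theorem 5.2, and Proposition 6.2 together with Theorem 7.1.

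## 8. Concluding remarks

The main simplification is in section 4, where the splitting (4.1) and Lemma 2.1 produce the quotient and the trivialization at once. The proof needs no graded equivalence relations, fibre products or Riemannian metrics, and no graded Godement, Frobenius or inverse function theorem. The dimension formula $\dim\mathbf X=\dim\mathbf Y-\dim\mathbf G$ is now a consequence. The parallelizability theorem for graded Lie groups is also unnecessary.

Once a local product is available, the remaining arguments are adapted from classical ones, and we claim no novelty for them. The proof of Theorem 5.2 is the usual one for torsors, and 7.1(1) is the graded form of a formula in [8], Chapter II, §5. The contraction in 7.1(2), which replaces the case analysis of [15], follows H. Cartan, [5].

Only excerpts of [7], [12] and [13] were available to us. We therefore make no detailed comparison with their proofs, and claim no priority for the statements of Theorem 4.2 or Remark 5.3.
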